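\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zb}{\bar z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Totally isotropic Willmore two-spheres in $S^6$]{Totally isotropic Willmore two-spheres in $S^6$ without the Iwasawa decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Peng Wang proved that Willmore surfaces in $S^6$ with a certain type of normalized potential are totally isotropic and carry a parallel isotropic plane in their normal bundle. He also proved that every totally isotropic Willmore two-sphere in $S^6$ has a potential of this type. His proofs use an explicit Iwasawa decomposition for the first statement and Wu's formula for the second. We derive both from one short argument, which compares two coefficients in the factorization defining the potential. As an application we recover his Willmore two-sphere that is not S-Willmore from a pair of twisted cubics.

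\tableofcontents

\section{Introduction}

Calabi \cite{Calabi} discovered that minimal two-spheres in $S^n$ are totally isotropic. This property is M\"obius invariant, and it reappears in the classification of Willmore two-spheres. In $S^3$ these all come from Euclidean minimal surfaces \cite{Bryant}, and in $S^4$ the isotropic spheres are the only further examples \cite{Ejiri,Montiel}. All of them have dual surfaces, that is, they are S-Willmore. Ejiri \cite{Ejiri} classified the S-Willmore two-spheres in every dimension and asked whether other Willmore two-spheres exist.

Wang \cite{W4} found one in $S^6$, first announced in \cite{DW1}. It arose from his characterization of the totally isotropic Willmore two-spheres in $S^6$ by their normalized potentials, the Weierstrass data of the loop group method \cite{DPW}. Further examples were built from adjoint transforms by Ma, Wang and Wang \cite{MWW}. More recently Ma, Pedit and Wang \cite{MPW} described totally isotropic Willmore two-spheres in $S^{2m}$ by normal-horizontal twistor curves.

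The main theorem of \cite{W4}, Theorem 3.1 there, passes from the potential to the geometry of the surface. Its proof puts the potential in triangular form, integrates it, solves five matrix equations for the Iwasawa decomposition, computes the Maurer--Cartan form of the resulting frame, and transforms back. The opposite direction \cite[Theorem 2.8]{W4} is proved separately, from Wu's formula \cite{Wu} and a parametrization of a subgroup of $SO(4,\C)$. These are the only proofs we know; see also the survey \cite[Section 6]{DW2}.

Here we prove both directions at once, without integrating the potential. The form of the potential $\eta=\lambda^{-1}\eta_{-1}dz$ says only that $\eta_{-1}$ annihilates a constant isotropic plane. For any Willmore surface, the definition of $\eta$ supplies a complex frame in which the normal connection is $d+[\eta_{-1},Z]\,dz$, for some off-diagonal matrix function $Z$. Whatever $Z$ may be, this commutator preserves every isotropic normal plane that $\eta_{-1}$ annihilates. So a field of such planes is parallel exactly when it is constant in this frame, and that is the theorem.

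Comparing coefficients in the Birkhoff factorization is a standard device from \cite{DPW}. A commutator of the same kind occurs in \cite[Section 4.2]{W4}, after its second entry has been computed. Our observation is that this entry need not be known, and that the same identity also gives the converse. The quartic differential used for two-spheres is due to Ma \cite{Ma}, and we apply it as Wang does. All the arguments that we take from \cite{W4} are given in full.

Section 2 fixes notation, treats the normal bundle of an isotropic two-sphere and recalls the definition of the potential. Section 3 proves the main theorem, and then derives a formula for the surface and states Wang's example. The example is verified in the Appendix, which the main theorem does not use.

\section{Isotropic Willmore surfaces and normalized potentials}

The first part of this section concerns surface theory, and the second recalls what we need about loop groups.

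\subsection{The normal bundle of an isotropic Willmore surface}

\subsubsection{Structure equations}
We follow \cite{BPP}. Let $e_0,\dots,e_7$ be the standard basis of $\R^8_1$, with $e_0$ timelike, and extend the metric complex bilinearly to $\C^8$. Regard $S^6$ as the projectivized light cone. Let $y:M\to S^6$ be a conformal immersion of a connected Riemann surface, and let $Y$ be its lift to the forward light cone with $|dY|^2=|dz|^2$ in a local coordinate $z$. Put
\[
V=\Span_\C\{Y,Y_z,Y_{\zb},Y_{z\zb}\}.
\]
The bundle $V^\perp$ has rank four, its real part is positive definite, and it carries the normal connection $D$. Let $N\in V$ be the null vector with $\ip NY=-1$ and $\ip N{Y_z}=\ip N{Y_{\zb}}=0$. For sections $\psi$ of $V^\perp$,
\begin{equation}\label{eq-structure}
\left\{\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,\\
Y_{z\zb}&=-\ip\kappa{\bar\kappa}Y+\tfrac12N,\\
N_z&=-2\ip\kappa{\bar\kappa}Y_z-sY_{\zb}+2D_{\zb}\kappa,\\
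\psi_z&=D_z\psi+2\ip\psi{D_{\zb}\kappa}Y-2\ip\psi\kappa Y_{\zb},
\end{aligned}\right.
\end{equation}
where $\kappa\in V^\perp$ is the conformal Hopf differential and $s$ is the Schwarzian. The Codazzi and Ricci equations are
\begin{equation}\label{eq-integ}
\im\big(D_{\zb}D_{\zb}\kappa+\tfrac{\bar s}2\kappa\big)=0,\qquad
[D_{\zb},D_z]\psi=2\ip\psi\kappa\bar\kappa-2\ip\psi{\bar\kappa}\kappa .
\end{equation}
The surface is \emph{Willmore} if $D_{\zb}D_{\zb}\kappa+\frac{\bar s}2\kappa=0$. Equivalently, its conformal Gauss map $V$ is harmonic. Willmore surfaces are real analytic \cite{Bryant,Ejiri}. A Willmore surface is \emph{S-Willmore} if $\kappa\wedge D_{\zb}\kappa\equiv0$. We call $y$ \emph{totally isotropic} if $\ip{\partial_z^mY}{\partial_z^nY}=0$ for all $m,n\ge1$.

\subsubsection{Admissible bundles}
We shall often use that an isotropic plane in a nondegenerate four-dimensional space is its own orthogonal complement.

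\begin{definition}
An isotropic subbundle $E\subset V^\perp$ of rank two is \emph{admissible} if it is $D$-parallel and contains $\kappa$.
\end{definition}

Choosing a unitary frame of $E$, we see that an admissible bundle exists locally if and only if there are local sections $E_1,E_2$ of $V^\perp$ with
\begin{equation}\label{eq-normal}
\left\{\begin{aligned}
&\ip{E_j}{E_l}=0,\qquad \ip{E_j}{\bar E_l}=\delta_{jl},\\
&\kappa,\ D_z\kappa,\ D_{\zb}\kappa,\ D_zE_j,\ D_{\zb}E_j\in\Span_\C\{E_1,E_2\}.
\end{aligned}\right.
\end{equation}
This is the condition on the normal bundle in \cite{W4}.

\begin{lemma}\label{lem-adm}
\begin{enumerate}
\item A conformal immersion with an admissible bundle is totally isotropic and Willmore.
\item If a Willmore surface has an admissible bundle over some nonempty open set, then it has one near every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-structure}, $\psi_z=D_z\psi$ for sections $\psi$ of $E$. Hence the isotropic bundle $\Span\{Y,Y_z\}\oplus E$ is stable under $\partial_z$, and so contains every $\partial_z^mY$. The vector $D_{\zb}D_{\zb}\kappa+\frac{\bar s}2\kappa$ lies in $E$ and is real by \eqref{eq-integ}, so it vanishes.

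(2) Let $E$ be admissible near a point $q$ of a coordinate disc. Parallel transport of a basis of $E_q$ along the segments from $q$ gives real analytic sections $\xi_1,\xi_2$ over the disc. They span an isotropic plane bundle that equals $E$ near $q$. The analytic expressions $\ip\kappa{\xi_j}$ and $\ip{D\xi_j}{\xi_l}$ vanish near $q$, hence on the disc, so this bundle is admissible. A chain of discs reaches every point of $M$.
\end{proof}

\begin{theorem}[{\cite[Theorems 2.1 and 2.8]{W4}}]\label{thm-sphere}
Let $y:S^2\to S^6$ be a Willmore immersion. Assume either that $y$ is totally isotropic, or that $\ip\kappa\kappa\equiv0$ and $y$ is not S-Willmore. Then $y$ has an admissible bundle near every point. In the second case $y$ is totally isotropic and full.
\end{theorem}

\begin{proof}
Put $\beta=D_{\zb}\kappa$ and $\gamma=D_z\kappa$. In both cases $\ip\kappa\kappa=0$. Differentiating and using the Willmore equation gives $\ip\kappa\beta=\ip\kappa\gamma=\ip\beta\beta=0$. A change of coordinate with $c=dz/d\tilde z$ multiplies $\kappa$ by $c^2/|c|$, and therefore $\ip\beta\gamma$ by $c^4$. By the Willmore and Ricci equations,
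\[
\ip\beta\gamma_{\zb}=-\tfrac{\bar s}2\ip\kappa\gamma+\ip\beta{D_z\beta}-2\ip\kappa{\bar\kappa}\ip\beta\kappa=0 .
\]
So $\ip\beta\gamma\,dz^4$ is a holomorphic differential on $S^2$, and $\ip\beta\gamma=0$.

In the first case $\ip\gamma\gamma=\ip{Y_{zzz}}{Y_{zzz}}=0$. In the second, $\kappa$ and $\beta$ span an isotropic plane on an open set, and $\gamma$ lies in this plane because it is orthogonal to it. Either way $\kappa,\beta,\gamma$ span an isotropic space on an open set.

If $\kappa\equiv0$, then $D$ is flat and any locally parallel isotropic plane bundle is admissible. Otherwise, on a smaller open set, $\kappa\ne0$ and $\kappa,\beta,\gamma$ lie in an isotropic plane bundle $E=\Span\{\kappa,\xi\}$. Then $D\kappa\in E$. Also $\ip{D\xi}\xi=0$ and $\ip{D\xi}\kappa=-\ip\xi{D\kappa}=0$, so $D\xi\in E$. Thus $E$ is admissible, and Lemma \ref{lem-adm} applies.

Finally, where $\kappa\wedge\beta\neq0$, the derivatives of $Y$ span $V\oplus E\oplus\bar E=\C^8$, so $y$ is full.
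\end{proof}

\subsection{Normalized potentials}

Let $V_0=\Span_\C\{e_0,\dots,e_3\}$ and write $\mathfrak{so}(1,7,\C)=\fk\oplus\fp$, where $\fk$ preserves $V_0$ and $V_0^\perp$, and $\fp$ interchanges them. A \emph{frame} of a Willmore surface over a coordinate disc is a map $F$ into $O^+(1,7)$ with $FV_0=V$. After the M\"obius transformation $F(0)^{-1}$ we have $F(0)=I$. Split
\[
F^{-1}dF=\alpha_\fp'+\alpha_\fk+\alpha_\fp''
\]
according to $\fk\oplus\fp$ and to type, with $\alpha'_\fp$ of type $(1,0)$. Since $V$ is harmonic, there is an \emph{extended frame} $F_\lambda$, $\lambda\in S^1$, with
\[
F_\lambda^{-1}dF_\lambda=\lambda^{-1}\alpha_\fp'+\alpha_\fk+\lambda\alpha_\fp'',\qquad F_\lambda(0)=I .
\]
Here $F_1=F$. The surfaces $y_\lambda=[F_\lambda F^{-1}Y]$ form the \emph{associated family}.

The normalized potential is defined as follows \cite{DPW,DW1}. Near $z=0$ there is a unique Birkhoff factorization
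\begin{equation}\label{eq-birkhoff}
F_\lambda=F_-F_+
\end{equation}
into loops in $SO(1,7,\C)$, smooth in $z$, where $F_-$ extends holomorphically to $|\lambda|>1$ with value $I$ at $\infty$, and $F_+$ extends holomorphically to $|\lambda|<1$. In both factors the coefficients of even powers of $\lambda$ preserve $V_0$ and $V_0^\perp$, and those of odd powers interchange them. The \emph{normalized potential} is
\[
\eta=F_-^{-1}dF_-=\lambda^{-1}\eta_{-1}\,dz,\qquad
\eta_{-1}=\begin{pmatrix}0&\hat B_1\\-\hat B_1^tI_{1,3}&0\end{pmatrix}\in\fp ,
\]
where $I_{1,3}=\mathrm{diag}(-1,1,1,1)$. It extends meromorphically to the disc. A change of frame that is trivial at $z=0$ affects only $F_+$, so $\eta$ depends on the frame only through its value at the base point.

The potentials studied in \cite{W4} are those with
\begin{equation}\label{eq-potential}
\hat B_1=(h_1,\ ih_1,\ h_2,\ ih_2),\qquad h_1,h_2\ \text{meromorphic with values in }V_0=\C^4 .
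\end{equation}
Put $w_1=e_4+ie_5$, $w_2=e_6+ie_7$ and $W=\Span\{w_1,w_2\}$. Then \eqref{eq-potential} says precisely that $\eta_{-1}W=0$. For any isotropic plane $U\subset V_0^\perp$, the skew-symmetry of $\eta_{-1}$ and the equality $U^\perp\cap V_0^\perp=U$ give
\begin{equation}\label{eq-skew}
\eta_{-1}U=0\quad\Longleftrightarrow\quad\eta_{-1}V_0\subset U .
\end{equation}

\section{The characterization by potentials}

We first state and prove the main theorem. We then show how to recover the surface from its potential, and state the example.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorems 3.1 and 2.8]{W4}}]\label{thm-main}
Let $y$ be a Willmore surface in $S^6$.
\begin{enumerate}
\item If its normalized potential has the form \eqref{eq-potential}, then $y$ is totally isotropic, and near every point there are sections $E_1,E_2$ of $V^\perp$ satisfying \eqref{eq-normal}.
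\item Conversely, let $E$ be an admissible bundle near the base point, and choose the frame there so that $E|_{z=0}=W$. Then the normalized potential has the form \eqref{eq-potential}. By Theorem \ref{thm-sphere}, this applies to every totally isotropic Willmore two-sphere.
\end{enumerate}
\end{theorem}

The choice in (2) is always possible, and it is the one made in \cite{W4}. For the last four columns of $F(0)$ one takes $\sqrt2$ times the real and imaginary parts of a unitary basis of $E|_{z=0}$.

\begin{proof}
Work near $z=0$, and write $F_+=(I+\lambda Z+O(\lambda^2))\,k$. Here $k$ is complex orthogonal and preserves $V_0$, and $Z\in\fp$. Then $\Phi=Fk^{-1}$ is a complex orthogonal frame with $\Phi V_0=V$ and $\Phi(0)=I$. Let $\phi=\Phi^{-1}d\Phi$. Taking the Maurer--Cartan form of both sides of $F_\lambda k^{-1}=F_-(I+\lambda Z+O(\lambda^2))$ gives
\[
\lambda^{-1}\phi_\fp'+\phi_\fk+\lambda\phi_\fp''=\lambda^{-1}\eta_{-1}\,dz+[\eta_{-1},Z]\,dz+O(\lambda).
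\]
Hence $\phi_\fp'=\eta_{-1}dz$ and $\phi_\fk=[\eta_{-1},Z]\,dz$. By \eqref{eq-structure}, the $V^\perp$-components of the $z$-derivatives of sections of $V$ span $\Span\{\kappa,D_{\zb}\kappa\}$. So these two identities mean that
\begin{gather}
\Phi\,\eta_{-1}V_0=\Span\{\kappa,D_{\zb}\kappa\},\label{eq-A}\\
D(\Phi\xi)=\Phi\big(d\xi+[\eta_{-1},Z]\,\xi\,dz\big)\qquad\text{for $V_0^\perp$-valued $\xi$.}\label{eq-B}
\end{gather}

Let $U\subset V_0^\perp$ be any smooth field of isotropic planes with $\eta_{-1}U=0$. Since $ZU\subset V_0$, \eqref{eq-skew} gives
\[
[\eta_{-1},Z]\,U=\eta_{-1}ZU\subset\eta_{-1}V_0\subset U .
\]
It follows from \eqref{eq-B} that
\begin{equation}\label{eq-C}
\Phi U\ \text{is parallel}\quad\Longleftrightarrow\quad U\ \text{is constant.}
\end{equation}

(1) Take $U=W$. The isotropic plane bundle $\Phi W$ is parallel by \eqref{eq-C}, and contains $\kappa$ by \eqref{eq-skew} and \eqref{eq-A}. It is therefore admissible, and Lemma \ref{lem-adm} gives the conclusion on all of $M$.

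(2) Take $U=\Phi^{-1}E$. As $E$ contains $\kappa$ and $D_{\zb}\kappa$, \eqref{eq-A} and \eqref{eq-skew} give $\eta_{-1}U=0$. By \eqref{eq-C}, $U$ is constant, so $U=W$. Thus $\eta_{-1}W=0$ near $0$, and on the whole disc because $\eta_{-1}$ is meromorphic.
\end{proof}

\begin{remark}
The dimension entered only through $U^\perp\cap V_0^\perp=U$. Lemma \ref{lem-adm} and the equivalence in Theorem \ref{thm-main} therefore hold in $S^{2m+2}$, with the same proofs, for isotropic bundles of rank $m$ and $\hat B_1=(h_1,ih_1,\dots,h_m,ih_m)$. We make no such claim for Theorem \ref{thm-sphere}.
\end{remark}

\subsection{Recovering the surface}

The next proposition takes the place of the algorithm in \cite{W4}. It is a concrete form of the $S^1$-invariance of these harmonic maps, which was deduced in \cite{W2} from the theory of Burstall and Guest \cite{BG}. Let $T_\lambda$ act as $\lambda^{-1}$ on $W$, as $1$ on $V_0$ and as $\lambda$ on $\bar W$. For $\lambda\in S^1$ this is a real rotation. From now on, a prime on a holomorphic function denotes $d/dz$.

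\begin{proposition}\label{prop-formula}
In the situation of Theorem \ref{thm-main}(2), we have $y_\lambda=T_\lambda y$, and near $0$ the bundle $\bar E$ is spanned by
\begin{equation}\label{eq-p}
p_j=\bar w_j+f_j-\frac12\sum_{l=1}^2\Big(\int_0^z\ip{f_j'}{f_l}\,dz\Big)w_l,\qquad f_j=2\int_0^zh_j\,dz,\quad j=1,2 .
\end{equation}
The space $Q=\Span\{p_1,p_2,p_1',p_2'\}$ has dimension four exactly where $\kappa\wedge D_{\zb}\kappa\ne0$, and at those points $Q\cap\bar Q=\C Y$.
\end{proposition}

\begin{proof}
Choose $F$ with $FW=E$. Then $\alpha_\fk$ preserves $\bar W$, $V_0$ and $W$. Both $\alpha_\fp'$ and $\eta_{-1}$ map $\bar W\to V_0\to W\to0$, while $\alpha_\fp''$ maps $W\to V_0\to\bar W\to0$. By uniqueness for the defining differential equations,
\[
F_\lambda=T_\lambda FT_\lambda^{-1},\qquad F_-(\lambda)=T_\lambda F_-(1)T_\lambda^{-1}.
\]
Since $F^{-1}Y\in V_0$, the first identity gives $y_\lambda=T_\lambda y$. Together they give $F_+(\lambda)=T_\lambda F_+(1)T_\lambda^{-1}$. This contains no negative powers of $\lambda$, so $F_+(1)$ preserves $\bar W$. Hence $\bar E=F\bar W$ is spanned by $p_j=F_-(1)\bar w_j$.

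Now $p_j'=F_-(1)\,2h_j$, and $F_-(1)$ is orthogonal and acts trivially on $(V_0\oplus W)/W$. So $p_j'\equiv2h_j$ modulo $W$, and $\ip{p_j'}{p_l}=\ip{2h_j}{\bar w_l}=0$. With $p_j(0)=\bar w_j$, this yields \eqref{eq-p}.

Finally, by \eqref{eq-structure},
\[
p_j'\equiv2\ip{p_j}{D_{\zb}\kappa}Y-2\ip{p_j}\kappa Y_{\zb}\pmod{\bar E}.
\]
The pairing of $\bar E$ with $E$ is nondegenerate. So $\dim Q=4$ exactly when $\kappa$ and $D_{\zb}\kappa$ are independent, and then $Q=\bar E\oplus\Span\{Y,Y_{\zb}\}$.
\end{proof}

\subsection{Wang's two-sphere}

With $t=|z|^2$, put
\begin{gather*}
a=1+\frac{t^2}4+\frac{4t^3}9,\qquad b=t+t^2+\frac{t^4}{36},\\
u_1=z\Big(1+\frac{t^3}9\Big),\qquad u_2=z^2\Big(1-\frac{t^2}{12}\Big),\qquad u_3=z\Big(\frac t2+\frac{2t^2}3\Big),\\
X=(a+b,\ a-b,\ 2\im u_1,\ 2\re u_1,\ 2\im u_2,\ 2\re u_2,\ 2\im u_3,\ 2\re u_3)^t .
\end{gather*}

\begin{theorem}[{\cite[Theorem 3.4]{W4}}]\label{thm-example}
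The map $y=[X]$ extends to a Willmore immersion $S^2\to S^6$ that is totally isotropic, full and not S-Willmore. Its normalized potential at $z=0$ is \eqref{eq-potential} with
\begin{equation}\label{eq-h}
2h_1=(2iz,\,-2iz,\,-2,\,2i)^t,\qquad 2h_2=(-i,\,-i,\,-z,\,-iz)^t .
\end{equation}
Its associated family is obtained by multiplying $u_2$ and $u_3$ by $\lambda^{-1}$, and consists of congruent surfaces.
\end{theorem}

\section{Appendix: Proof of Theorem \ref{thm-example}}

\emph{Step 1: Two twisted cubics.} Inserting \eqref{eq-h} into \eqref{eq-p} gives
\begin{align*}
p_1&=\big(iz^2,\ -iz^2,\ -2z,\ 2iz,\ 1,\ -i,\ \tfrac13z^3,\ \tfrac i3z^3\big)^t,\\
p_2&=\big(-iz,\ -iz,\ -\tfrac12z^2,\ -\tfrac i2z^2,\ -\tfrac13z^3,\ -\tfrac i3z^3,\ 1,\ -i\big)^t .
\end{align*}
For all $z,\zeta$ we have $\ip{p_j(z)}{p_j(\zeta)}=0$ and $\ip{p_1(z)}{p_2(\zeta)}=\frac23(z-\zeta)^3$. So $Q=\Span\{p_1,p_2,p_1',p_2'\}$ is isotropic. It has dimension four at every $z$: the $\bar W$-components of $p_1,p_2$ are independent, while $p_1',p_2'$ have no $\bar W$-component and have the independent $V_0$-components \eqref{eq-h}. Hence $Q^\perp=Q$. Substitution gives
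\begin{align*}
\tfrac i2\ip{p_1}X&=u_2-2zu_1+z^2a-\tfrac13z^3\bar u_3=0,\\
\tfrac i2\ip{p_1'}X&=-2u_1+2za-z^2\bar u_3=0,\\
\tfrac i2\ip{p_2}X&=u_3-zb+\tfrac12z^2\bar u_1+\tfrac13z^3\bar u_2=0,\\
\tfrac i2\ip{p_2'}X&=-b+z\bar u_1+z^2\bar u_2=0 .
\end{align*}
Thus $X\in Q$. Since $Q$ is holomorphic, $X_{\zb}$ and $X_{\zb\zb}$ lie in $Q$ too. As $a+b>0$, the map $y=[X]$ is a well-defined weakly conformal map $\C\to S^6$.

\smallskip
\emph{Step 2: There are no branch points.} At a branch point $X_z\in\C X$, so $\ip{p_j''}X=-\ip{p_j'}{X_z}=0$ for $j=1,2$. But
\begin{align*}
\tfrac i4\ip{p_1''}X&=a-z\bar u_3=1-\tfrac14t^2-\tfrac29t^3,\\
\tfrac i2\ip{p_2''}X&=\bar u_1+2z\bar u_2=\zb\big(1+2t-\tfrac1{18}t^3\big).
\end{align*}
The first is nonzero at $z=0$. They have no common zero elsewhere, because
\[
4\big(1+2t-\tfrac1{18}t^3\big)-\big(1-\tfrac14t^2-\tfrac29t^3\big)=3+8t+\tfrac14t^2>0 .
\]
In the coordinate $\zeta=1/z$, the lift $t^{-4}X$ is a polynomial in $\zeta,\bar\zeta$, and
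\[
t^{-4}(a,b,u_1,u_2,u_3)=\big(0,\tfrac1{36},\tfrac19\bar\zeta,0,0\big)+O(|\zeta|^2).
\]
So $y$ extends to a conformal immersion of $S^2$.

\smallskip
\emph{Step 3: The admissible bundle.} Let $P=\Span\{p_1,p_2\}$. It is orthogonal to $X$ and $X_{\zb}$. Also $\ip{p_j}{X_z}=-\ip{p_j'}X=0$, and applying $\partial_{\zb}$ gives $\ip{p_j}{X_{z\zb}}=0$. So $P$ is an isotropic plane bundle in $V^\perp$. It is parallel, because $D_{\zb}p_j=0$ and $\ip{D_zp_j}{p_l}=\ip{p_j'}{p_l}=0$. It contains $\bar\kappa$, because $\bar\kappa$ is a multiple of the $V^\perp$-component of $X_{\zb\zb}$, which is orthogonal to $P$.

Hence $E=\bar P$ is admissible. By Lemma \ref{lem-adm}, $y$ is Willmore and totally isotropic on $\C$, and by continuity on $S^2$.

\smallskip
\emph{Step 4: The potential.} At $z=0$ we have $E=W$ and $V^\perp=W\oplus\bar W=V_0^\perp$. So we may take $F(0)=I$, and Theorem \ref{thm-main}(2) and Proposition \ref{prop-formula} apply. Our $p_j$ is the only section of $\bar E$ with $\bar W$-component $\bar w_j$, so it is the section \eqref{eq-p} formed from the potential of $y$. The $V_0$-components of the $p_j'$ now show that this potential is given by \eqref{eq-h}.

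Since $\dim Q=4$, the surface is not S-Willmore, and it is full by Theorem \ref{thm-sphere}. Finally, the rotation $T_\lambda$ fixes $a,b,u_1$ and multiplies $u_2,u_3$ by $\lambda^{-1}$. \hfill$\Box$

\end{document}
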